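\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\cX{{\cal X}}
\def\qed{{\hfill $\diamondsuit$}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\DR{{\rm DR}}
\def\Cl{{\rm Cl}}
\def\ev{{\rm ev}}
\def\pt{{\rm pt}}
\def\virt{{\rm virt}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Completed cycles in the Chow groups\\ of spaces of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
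The completed cycles of Okounkov and Pandharipande convert $\psi$-classes into ramification conditions at the level of intersection numbers. Buryak, Shadrin, Spitz and Zvonkine conjectured a lift of this rule to virtual classes, with double ramification cycles as coefficients. We show that their formula holds if and only if the genus is at most~1 or the class has dimension at most~3. We then prove a corrected formula for every genus, every degree and every target curve. The missing terms involve a family of classes on the moduli spaces of curves that we call tails. We express the tails through double ramification cycles and find their intersection numbers with the powers of a $\psi$-class.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relative classes and a conjecture on $\psi^m$}

Let $X$ be a smooth connected complex projective curve with a distinguished point~$0$. Fix $G\geq 0$ and $d\geq 1$. Let $\oM^0=\oM^0_{G,1,d}(X)$ be the space of genus~$G$ degree~$d$ stable maps $f\colon C\to X$ with one marked point~$x$ such that $f(x)=0$. If $f$ vanishes to order~$j$ at~$x$, its $j$th derivative is a section of the $j$th power of the cotangent line. One therefore expects the class
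$$
m!\,\psi_x^m\,[\oM^0]^\virt=\psi_x\cdot 2\psi_x\cdots m\psi_x\,[\oM^0]^\virt
$$
to consist of maps with a zero of order $m+1$ at~$x$, together with corrections from maps that are constant near~$x$.

\paragraph{Problem.} Determine these corrections.

\bigskip

The numerical answer is given by the completed cycles of Okounkov and Pandharipande~\cite{OP}. For classes, the problem was solved in genus~0 by Kazarian, Lando and Zvonkine~\cite{KLZ}, and an answer in all genera was proposed by Buryak, Shadrin, Spitz and Zvonkine~\cite{BSSZ}. We need some notation to state it. All Chow groups have rational coefficients.

\begin{notation}
Let $a=(a_1,\dots,a_n)$ be a list of non-negative integers with positive sum~$|a|$. Consider connected genus~$g$ degree~$|a|$ stable maps to~$X$ relative to~$0$ in the sense of~\cite{Li1}. The $i$th marked point is a pre-image of~$0$ of multiplicity~$a_i$ if $a_i>0$, and is unconstrained if $a_i=0$. We denote by $Z_g(a)$ the push-forward of the virtual class to the space of ordinary stable maps to~$X$ that send the points with positive labels to~$0$.

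We denote by $Z(a)$ the version with possibly disconnected domains of any genus. It is the sum of the products $\prod_\alpha Z_{g_\alpha}(a^\alpha)$ over all partitions of the set of marked points into blocks with $|a^\alpha|>0$ and over all genera~$g_\alpha$.
\end{notation}

We write $\DR_g(b_1,\dots,b_n)$, where $\sum b_i=0$, for the double ramification cycle. This is the class of dimension $2g-3+n$ in $\oM_{g,n}$ defined by rubber maps with zeros and poles of orders~$b_i$. It is given explicitly by Pixton's formula~\cite{JPPZ}. We also use the following conventions.

\begin{itemize}
\item A tilde over a label means that the point is forgotten and the class is pushed forward. Thus $\tilde 1^p$ stands for $p$ forgotten points with label~$1$.
\item The sign $\boxtimes$ means that two classes are glued along the points whose labels appear in both factors. When a class on $\oM_{g,n}$ is glued to a class of maps, the new components are contracted to $0\in X$.
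\item For a list $k=(k_1,\dots,k_n)$ of positive integers we put
$$
\ell(k)=n,\qquad w(k)=\frac{k_1\cdots k_n}{n!}.
$$
A sum over~$k$ runs over all non-empty ordered lists of positive integers.
\item In a formula for a class on $\oM^0$ we keep only the terms in which the glued curve is connected of genus~$G$ and the map has degree~$d$.
\end{itemize}

In the next two classes the point with label~$j$ is~$x$:
\begin{align*}
N_j^{(0)}&=\sum_{p\geq 0}\frac1{p!}\,Z(j,\tilde 1^p),& j&\geq 1,\\
B_j^{(0)}&=\sum_{\substack{g,k\\ (g,\ell(k))\ne(0,1)}}\;\sum_{p,q\geq 0}\frac{w(k)}{p!\,q!}\;
Z(k,\tilde 1^q)\boxtimes\DR_g(j,-k,\tilde 1^p),& j&\geq 0.
\end{align*}
The terms of $B_j^{(0)}$ with $p>g$ vanish for dimension reasons.

\begin{conjecture}[{\cite[Section~1.4]{BSSZ}}]\label{Conj}
For $X=\CP^1$ and $m\geq 0$,
$$
m!\,\psi_x^m\,[\oM^0]^\virt=N^{(0)}_{m+1}+\sum_{j=0}^m\frac{m!}{j!}\,\psi_x^{m-j}B^{(0)}_j.
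$$
\end{conjecture}

\begin{remark}
Our $j$ is called $K-p$ in~\cite{BSSZ}. The sum there formally includes the unstable case $(g,\ell(k))=(0,1)$. We read its contribution as $N_{m+1}^{(0)}$, the leading term of the completed cycle. This amounts to the usual convention $\psi_x^{-1}\DR_0(m+1,-m-1)=1$.
\end{remark}

Our first result decides the conjecture in every case. Put
$$
S(z)=\frac{\sinh(z/2)}{z/2}.
$$
For $X=\CP^1$ both sides of the conjecture have dimension $\delta=2G+2d-2-m$.

\begin{theorem}\label{Thm:range}
If $G\leq 1$ or $\delta\leq 3$, Conjecture~\ref{Conj} holds in the Chow group of~$\oM^0$. If $G\geq 2$ and $\delta\geq 4$, it fails even in homology. For $G\geq2$ and $\delta=4$, the integral of $\kappa_4$ over the left-hand side minus the right-hand side equals
$$
\frac{m!\;d}{1152\,(d!)^2}\;[z^{2G-4}]\,S(z)^{2d-1}>0.
$$
\end{theorem}

Here $\kappa_4$ is the push-forward of $c_1(\omega_{\log})^5$ from the universal curve.

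\subsection{The corrected formula}

The conjecture misses contracted components over~$0$ that do not carry the point~$x$. They contribute through the following classes.

\begin{definition}
Let $\mu$ be a non-empty list of positive integers, and assume that $2g-2+\ell(\mu)>0$. The {\em tail} $T_g(\mu)$ is the push-forward to $\oM_{g,\ell(\mu)}$ of the class $Z_g(\mu)$ for the target~$\CP^1$.
\end{definition}

A tail has dimension $2g-2+|\mu|+\ell(\mu)$ and codimension $g-1-|\mu|$. Hence
\begin{equation}\label{Eq:vanish}
T_g(\mu)=0\qquad\mbox{unless}\qquad g\geq|\mu|+1.
\end{equation}

\begin{definition}
Suppose that for every list $\nu$ of positive integers we are given a class $F(\nu)$ of stable maps with marked points over~$0$ labelled by~$\nu$, compatibly with permutations of these points. For $s\geq 0$ put
\begin{multline*}
\Cl_s F=\frac1{s!}\sum_{p\geq 0}\frac1{p!}\sum_{\substack{g_1,\dots,g_s\\ \mu^1,\dots,\mu^s}}
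w(\mu^1)\cdots w(\mu^s)\\
\times F(\mu^1,\dots,\mu^s,\tilde 1^p)\boxtimes T_{g_1}(\mu^1)\boxtimes\dots\boxtimes T_{g_s}(\mu^s).
\end{multline*}
The {\em closing} of~$F$ is $\Cl\, F=\sum_{s\geq0}\Cl_sF$.
\end{definition}

For $j\geq 0$ consider the family
\begin{equation}\label{Eq:H}
H_j(\nu)=\sum_{g,k}\;\sum_{\nu=\nu'\sqcup\nu''}w(k)\;Z(k,\nu')\boxtimes\DR_g(j,-k,\nu'').
\end{equation}
The inner sum is over all ways of distributing the points of~$\nu$ between the two factors, and we require $2g-1+\ell(k)+\ell(\nu'')>0$. A term of $\Cl\,H_j$ is {\em exceptional} if the curve carrying the DR-cycle becomes unstable when the points~$\tilde 1$ are forgotten. This means that $g=0$, $\ell(k)=1$, and all points of $\nu''$ are forgotten. Put
$$
N_j^{(s)}=\Cl_s\,Z(j,\,\cdot\,),\qquad
B_j^{(s)}=\mbox{the sum of the non-exceptional terms of }\Cl_sH_j,
$$
and let $N_j=\sum_sN_j^{(s)}$, $B_j=\sum_sB_j^{(s)}$. For $s=0$ we recover the classes in the conjecture.

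\begin{theorem}\label{Thm:main}
For every curve~$X$ and all $G\geq0$, $d\geq1$, $m\geq0$ we have
$$
m!\,\psi_x^m\,[\oM^0]^\virt=N_{m+1}+\sum_{j=0}^m\frac{m!}{j!}\,\psi_x^{m-j}B_j
$$
in the Chow group of~$\oM^0$.
\end{theorem}

\subsection{Tails in terms of DR-cycles}

To make Theorem~\ref{Thm:main} explicit it remains to compute the tails. Let $g\geq1$, $j\geq 2$, and let $\mu$ be a possibly empty list of positive integers. Define a class on $\oM_{g,1+\ell(\mu)}$ by
\begin{multline}\label{Eq:R}
R_g(j,\mu)=\sum\frac{w(k^1)\cdots w(k^s)}{s!\;p!}\;
\DR_h\bigl(j,\mu^0,-k^1,\dots,-k^s,(\widetilde{-1})^p\bigr)\\
\boxtimes T_{g_1}(k^1,\mu^1)\boxtimes\dots\boxtimes T_{g_s}(k^s,\mu^s).
\end{multline}
The sum is over $s,p\geq0$, non-empty lists $k^1,\dots,k^s$, distributions $\mu=\mu^0\sqcup\dots\sqcup\mu^s$ of the marked points, and genera with $h+\sum(g_\alpha+\ell(k^\alpha)-1)=g$. We require the curve carrying the DR-cycle to be stable after the $p$ points are forgotten. The class $R_g(j,\mu)$ has codimension $g-j-|\mu|$.

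\begin{theorem}\label{Thm:tails}
For $g\geq1$ and $a\geq1$ we have
$$
T_g(a,\mu)=\sum_{j=a+1}^{g-|\mu|}(-1)^{j-a-1}\,\frac{(j-1)!}{a!}\;\psi_1^{j-a-1}\,R_g(j,\mu).
$$
\end{theorem}

Every tail in~\eqref{Eq:R} lives on a moduli space with a smaller value of $2g-2+n$ than the left-hand side. Thus Theorem~\ref{Thm:tails} writes each tail, in finitely many steps, as a sum over graphs decorated with DR-cycles and $\psi$-classes. It also gives a closed formula for integrals.

\begin{theorem}\label{Thm:integral}
Let $g\geq 1$, $a\geq1$, $\mu=(\mu_1,\dots,\mu_n)$, and let $e=2g-1+a+|\mu|+n$ be the dimension of $T_g(a,\mu)$. Then
$$
\psi_1^{e}\,T_g(a,\mu)=[z^{2g}]\;\frac{\prod_{i=1}^nS(\mu_iz)}{a!\;S(z)}
\sum_{j>a}(-1)^{j-a-1}\frac{(j-1)!}{(j+|\mu|)!}\bigl(S(z)-1\bigr)^{j+|\mu|}.
$$
\end{theorem}

\begin{example}\label{Ex:T2}
For $a=1$ and empty $\mu$ we get
$$
\sum_{g\geq1}z^{2g}\;\psi_1^{2g}\,T_g(1)=\frac{S(z)-1-\log S(z)}{S(z)}=\frac{z^4}{1152}+\cdots.
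$$
The tail $T_2(1)$ has codimension~0, and $\int_{\oM_{2,1}}\psi_1^4=1/1152$. Therefore $T_2(1)=[\oM_{2,1}]$.
\end{example}

\begin{example}
The smallest counterexample to Conjecture~\ref{Conj} has $G=2$, $d=1$, $m=0$. Exactly one term is missing, namely
$$
Z_0(1)\boxtimes\DR_0(0,-1,1)\boxtimes T_2(1).
$$
Its curves are chains of three pieces: a sphere mapped isomorphically to the target, a contracted sphere carrying~$x$, and an arbitrary contracted curve of genus~2.
\end{example}

\subsection{Earlier work and scope}

The idea of raising an order of contact one step at a time is due to Gathmann~\cite{Gat}, who worked in genus~0. Lemmas~\ref{Lem:point} and~\ref{Lem:psi} below are forms of the rubber calculus of Maulik and Pandharipande~\cite{MP}, and the second one is the analogue for a rigid target of the splitting formulas of~\cite{BSSZ}. Tails were known to be tautological~\cite{FP}, and virtual localization~\cite{GV} expresses them through Hodge classes and rubber classes.

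Farajzadeh Tehrani and Zinger~\cite{TZ} observed that relative invariants with all contact orders equal to~1 can differ from absolute ones. The number $1/1152$ already occurs in their example of genus~2 degree~1 maps to~$\CP^1$. The failure of Conjecture~\ref{Conj} comes from the same phenomenon.

Our contribution is the exact range of validity of the conjecture, the corrected identity, and the formulas for the tails. The tools are standard, and we treat only targets of dimension one.

\section{Properties of relative classes}

\subsection{Plan of proof}

The proofs of Theorems~\ref{Thm:main} and~\ref{Thm:tails} follow the same steps.
\begin{enumerate}
\item Add an auxiliary marked point~$y$ with a prescribed image.
\item Degenerate the target so that $y$ lies on a DR-cycle.
\item Restrict the resulting identity to the divisor where $y$ meets~$x$.
\end{enumerate}
Performing the last step in the space of stable maps leads to Theorem~\ref{Thm:main}. Performing it in the space of stable curves leads to Theorem~\ref{Thm:tails}.

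For a class $\alpha$ of maps with a marked point~$y$ we write $\alpha|_{y=0}$ for the refined pull-back of the point $0\in X$ under~$\ev_y$. The normal bundle of a point is trivial, so
\begin{equation}\label{Eq:trivial}
\alpha|_{y=0}=0\qquad\mbox{if $\alpha$ is pushed forward from }\ev_y^{-1}(0).
\end{equation}

We use three standard facts on DR-cycles, see~\cite{BSSZ,JPPZ,MP}.
\begin{itemize}
\item[(i)] In genus~0 the DR-cycle is the fundamental class.
\item[(ii)] If $2g-2+n>0$, then $\DR_g(0,b_1,\dots,b_n)$ is the pull-back of $\DR_g(b_1,\dots,b_n)$ under the forgetful map.
\item[(iii)] Consider connected maps to a rigid $\CP^1$ relative to $0$ and~$\infty$, with one more marked point sent to~$1$. Their virtual class pushes forward to the DR-cycle with the same profiles and with label~$0$ at the additional point.
\end{itemize}

\subsection{Degenerating the target}

Let $\cX$ be the blow-up of $X\times X$ at $(0,0)$. The second projection makes it a family of curves over~$X$. Its fiber over $t\ne0$ is~$X$, and its fiber over $t=0$ is $X\cup P$ with $P\simeq\CP^1$. We choose a coordinate on~$P$ such that the node is~$\infty$, the strict transform of $\{0\}\times X$ passes through~$0$, and the strict transform of the diagonal passes through~$1$. The first projection $\cX\to X$ contracts~$P$. We use it to push all classes forward to the space of stable maps to~$X$.

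Jun Li's degeneration formula~\cite{Li2} computes the specialization to $t=0$ of the virtual class, either absolute or relative to the strict transform of $\{0\}\times X$. The answer is a sum over bipartite graphs whose edges carry orders of contact at the node. Each vertex carries the virtual class of connected relative maps to~$X$ or to~$P$. The glued class is multiplied by the product of the orders of contact and divided by the number of automorphisms of the graph. For this form of the formula, with one factor per connected component, see~\cite{AF}.

\begin{lemma}\label{Lem:closing}
Let the label~$0$ be carried by the point~$x$. Then
$$
[\oM^0]^\virt=\Cl\bigl(Z(0,\,\cdot\,)|_{x=0}\bigr).
$$
\end{lemma}

\paragraph{Proof.}
Apply the degeneration formula to $[\oM_{G,1,d}(X)]^\virt$ and then restrict to $x=0$. The terms in which $x$ lies over~$P$ disappear by~\eqref{Eq:trivial}.

In a remaining term, a vertex over~$P$ carries the class of maps to $\CP^1$ relative to one point, of some genus~$g$ and with some profile~$\mu$. If $2g-2+\ell(\mu)>0$, contracting~$P$ remembers only the stabilized domain, so the vertex contributes $T_g(\mu)$. Otherwise $g=0$ and $\ell(\mu)\leq2$, and the whole component disappears under stabilization. Its contribution then vanishes unless its virtual dimension $|\mu|+\ell(\mu)-2$ is zero, that is, unless $\mu=(1)$. In that case the vertex amounts to forgetting a point with label~$1$. The weights of the graphs are those in the definition of the closing.\qed

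\begin{lemma}\label{Lem:point}
Let $\nu$ be a list of positive integers, and let the label~$0$ be carried by a point~$y$. Then
$$
Z(0,\nu)|_{y=0}=H_0(\nu).
$$
\end{lemma}

\paragraph{Proof.}
It is enough to treat the connected component containing~$y$. Take the virtual class of relative maps to the fibers of~$\cX$, impose that $y$ goes to the strict transform of the diagonal, and push forward. We get a class on the space of pairs $(f,t)$ with $f(y)=t$, which is simply the space of stable maps~$f$. Over $t\ne0$ this class coincides with $Z(0,\nu)$. By the excision sequence and~\eqref{Eq:trivial}, its specialization to $t=0$ is $Z(0,\nu)|_{y=0}$.

Now compute the same specialization by the degeneration formula. The vertex containing~$y$ lies over~$P$ and contributes $\DR_g(0,-k,\nu'')$ by~(iii).

Consider another vertex over~$P$, of degree $c>0$. Suppose that its domain, with the relative points marked, is of stable type. By the divisor equation and~(iii), its class multiplied by~$c$ is obtained from a DR-cycle by forgetting a point with label~$0$. By~(ii) this is zero. Otherwise the vertex is the cover $u\mapsto u^c$, and its automorphism factor $1/c$ cancels the weight of its edge. The marked points on these vertices form the list~$\nu'$. We obtain the sum~\eqref{Eq:H}.\qed

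\subsection{Collisions of marked points}

In this subsection we use the following theorem of Tseng and You~\cite{TY}, in the form for cycles given by Fan, Wu and You~\cite{FWY}. Let $X_r$ be the curve~$X$ with an orbifold point of order~$r$ at~$0$. Consider degree~$|a|$ genus~$g$ twisted stable maps to~$X_r$ whose $i$th marking has age $a_i/r$.

\paragraph{Theorem} (Tseng--You, Fan--Wu--You).
{\em For large~$r$, the push-forward of their virtual class to the space on which $Z_g(a)$ is defined is a polynomial in~$r$. Its constant term is $Z_g(a)$.}

\bigskip

Thus a linear identity between orbifold classes whose coefficients do not depend on~$r$ also holds for relative classes. We obtain two such identities from the splitting axiom of orbifold Gromov--Witten theory~\cite{AGV}. Denote by ${\bf 1}_j$ the unit of the sector of age~$j/r$.

For a set $I$ of at least two marked points, let $D_I$ be the divisor where the points of~$I$, and no other marked points, lie on a contracted genus~0 subcurve attached to the rest of the curve at one node.

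\begin{lemma}\label{Lem:collision}
Suppose that the points of~$I$ have positive labels with sum~$b$. Let $a'$ be the list of the other labels. Then
$$
D_I\cdot Z(a)=Z(b,a')\boxtimes[\oM_{0,|I|+1}],
$$
where the gluing is at the point with label~$b$.
\end{lemma}

\paragraph{Proof.}
Only the terms in which $I$ lies on one connected component contribute. Apply the splitting axiom for~$X_r$ to that component. The contracted subcurve has age $1-b/r$ at its node. Its ages sum to~1, so its obstruction bundle has rank zero. The automorphism factor $1/r$ cancels the factor~$r$ in the inverse of the orbifold pairing. Hence the subcurve contributes the fundamental class of $\oM_{0,|I|+1}$, and the other branch of the node receives the insertion~${\bf 1}_b$. Now take the constant term in~$r$.\qed

\begin{lemma}\label{Lem:cancel}
Let $X=\CP^1$, $g\geq1$, $j\geq2$. Denote by $C_g(j,\mu)$ the push-forward of $Z_g(0,j,\mu)|_{y=0}$ to $\oM_{g,2+\ell(\mu)}$, where $y$ has label~$0$ and $x$ has label~$j$. The restriction of $C_g(j,\mu)$ to the divisor $D_{\{x,y\}}\simeq\oM_{g,1+\ell(\mu)}$ equals $T_g(j-1,\mu)$.
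\end{lemma}

\paragraph{Proof.}
The orbifold version of $C_g(j,\mu)$ is the Gromov--Witten class of~$X_r$ with the class~$\pt$ of an ordinary point inserted at~$y$ and ${\bf 1}_j$ inserted at~$x$. By the splitting axiom, restricting to $D_{\{x,y\}}$ replaces these two insertions by their quantum product $\pt\star{\bf 1}_j$.

In the small quantum ring of~$X_r$ the elements ${\bf 1}_j$, $\pt$ and the degree variable~$Q$ have degrees $j/r$, $1$ and $1+1/r$. For $j<r$ the grading excludes quantum corrections to ${\bf 1}_1^{\star j}$, so ${\bf 1}_1^{\star j}={\bf 1}_j$. It also shows that $\pt\star{\bf 1}_1$ is a multiple of~$Q$. The coefficient is the genus~0 degree~1 invariant $\langle\pt,{\bf 1}_1,\pt\rangle$, which counts the identity map and equals~1. By associativity,
$$
\pt\star{\bf 1}_j=Q\,{\bf 1}_{j-1}.
$$
Taking the constant term in~$r$ gives the lemma.\qed

\section{Relative class times a $\psi$-class}

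\subsection{A splitting formula}

\begin{lemma}\label{Lem:psi}
Let $x$ be the point with label $j\geq1$. Then
$$
j\,\psi_x\,Z(j,\nu)=H_j(\nu).
$$
\end{lemma}

\paragraph{Proof.}
We intersect the identity $Z(0,j,\nu)|_{y=0}=H_0(j,\nu)$ of Lemma~\ref{Lem:point} with $D=D_{\{x,y\}}$. The divisor~$D$ is the image of the section of the universal curve defined by~$x$. We identify it with the space of maps without the point~$y$. Its normal bundle has first Chern class~$-\psi_x$.

On the left-hand side we may intersect with~$D$ first and impose $y=0$ afterwards. On~$D$ we have $f(y)=f(x)=0$, so the result vanishes by~\eqref{Eq:trivial}.

On the right-hand side there are three kinds of terms.
\begin{enumerate}
\item The point~$x$ belongs to the factor~$Z$. Since $y$ belongs to the other factor, the term is disjoint from~$D$.
\item The DR-cycle is $\DR_0(0,-j,j)$ and carries $x$ and~$y$. The term is $j$ times the image of $Z(j,\nu)$ under the section. It contributes $-j\psi_xZ(j,\nu)$.
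\item The DR-cycle carries $x$ and~$y$, and its curve stays stable when $y$ is removed. By~(ii), its restriction to $D_{\{x,y\}}$ is the same DR-cycle without~$y$.
\end{enumerate}
The terms of the third kind add up to $H_j(\nu)$. Hence $0=-j\psi_xZ(j,\nu)+H_j(\nu)$.\qed

\subsection{Raising the order of contact}

\begin{proposition}\label{Prop:step}
For all $j\geq1$ and $s\geq0$ we have
$$
j\,\psi_x\,N_j^{(s)}=N_{j+1}^{(s)}+B_j^{(s)}.
$$
\end{proposition}

\paragraph{Proof.}
We apply $\Cl_s$ to both sides of Lemma~\ref{Lem:psi}. Write $\nu=(\mu,1^p)$, where $\mu$ lists the points to be glued to tails. Let $\pi$ be the map forgetting the last $p$ points.

\paragraph{The left-hand side.}
We have
$$
\psi_x=\pi^*\psi_x+\sum_{J}D_{\{x\}\cup J},
$$
where $J$ runs over the non-empty sets of forgotten points. By Lemma~\ref{Lem:collision}, the term indexed by~$J$ contains a factor $[\oM_{0,|J|+2}]$, which is contracted by~$\pi$. So only the $p$ terms with $|J|=1$ survive, and
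$$
\pi_*\bigl(\psi_xZ(j,\mu,1^p)\bigr)=\psi_xZ(j,\mu,\tilde1^p)+p\,Z(j+1,\mu,\tilde1^{p-1}).
$$
Gluing tails does not affect~$\psi_x$. After multiplying by $j/p!$ and summing, we get
$$
j\,\psi_xN_j^{(s)}+j\,N_{j+1}^{(s)}.
$$

\paragraph{The right-hand side.}
The non-exceptional terms give $B_j^{(s)}$. An exceptional term contains $\DR_0(j,-j-q,1^q)=[\oM_{0,q+2}]$ with $q\geq1$, and this factor is contracted by~$\pi$. Only $q=1$ survives. There are $p$ such terms, each of weight $j+1$, and together they give $p\,(j+1)\,Z(j+1,\mu,\tilde1^{p-1})$. The total is
$$
B_j^{(s)}+(j+1)\,N_{j+1}^{(s)}.
$$

Equating the two totals proves the proposition.\qed

\subsection{Proof of Theorem~\ref{Thm:main}}

The exceptional terms of $\Cl_sH_0$ contain $\DR_0(0,-q,1^q)$. As above, only $q=1$ survives, and it gives $N_1^{(s)}$. So Lemma~\ref{Lem:point} yields
\begin{equation}\label{Eq:base}
\Cl_s\bigl(Z(0,\,\cdot\,)|_{x=0}\bigr)=N_1^{(s)}+B_0^{(s)}.
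\end{equation}
Multiply this successively by $\psi_x,2\psi_x,\dots,m\psi_x$, applying Proposition~\ref{Prop:step} to the first summand each time. We obtain
\begin{equation}\label{Eq:eachs}
m!\,\psi_x^m\;\Cl_s\bigl(Z(0,\,\cdot\,)|_{x=0}\bigr)=N_{m+1}^{(s)}+\sum_{j=0}^m\frac{m!}{j!}\,\psi_x^{m-j}B_j^{(s)}.
\end{equation}
Summing over~$s$ and using Lemma~\ref{Lem:closing} gives the theorem.\qed

\begin{remark}
Equation~\eqref{Eq:eachs} with $s=0$ shows what the conjectural expression actually computes. It is $m!\,\psi_x^m$ times the relative class $\frac1{d!}Z_G(0,\tilde1^d)|_{x=0}$.
\end{remark}

\section{Computing the tails}

\subsection{Proof of Theorem~\ref{Thm:tails}}

\begin{proposition}\label{Prop:tailstep}
For $g\geq1$ and $j\geq2$ we have
$$
T_g(j-1,\mu)=R_g(j,\mu)-j\,\psi_1\,T_g(j,\mu).
$$
\end{proposition}

\paragraph{Proof.}
Take $X=\CP^1$ and $\nu=(j,\mu)$ in Lemma~\ref{Lem:point}. Keep the connected curves of genus~$g$ and push forward to $\oM_{g,2+\ell(\mu)}$. The left-hand side becomes $C_g(j,\mu)$.

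On the right-hand side, call the curve carrying the DR-cycle {\em central}. Every connected component of the factor~$Z$ is attached to it. As in the proof of Lemma~\ref{Lem:closing}, a component of stable type becomes a tail. A component of unstable type contributes only if its profile is~$(1)$, and then it amounts to forgetting a point with label $-1$ on the central curve. Therefore $C_g(j,\mu)$ is a sum of DR-cycles with $p$ forgotten points and $s$ attached tails, with the weights appearing in~\eqref{Eq:R}. The point~$y$ is on the central curve, and the points of $(j,\mu)$ are distributed arbitrarily.

The central curve carries~$y$ and at least one point with a positive label. Since $g\geq1$, it also has positive genus or a point where a tail is attached. So it is stable.

Now restrict to $D_{\{x,y\}}$. If $x$ lies on a tail, the term is disjoint from this divisor. If $x$ lies on the central curve and this curve stays stable without~$y$, then by~(ii) the restriction just removes~$y$. These terms add up to $R_g(j,\mu)$.

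In the remaining terms the central curve is a sphere with three special points: $x$, $y$, and one node. Its class is $\DR_0\bigl(0,j,p-j,(\widetilde{-1})^p\bigr)$, which has dimension~$p$ and thus vanishes unless $p=0$. For $p=0$ the term is $j$ times the image of $T_g(j,\mu)$ in $D_{\{x,y\}}$. It restricts to $-j\psi_1T_g(j,\mu)$.

By Lemma~\ref{Lem:cancel}, the sum of these contributions is $T_g(j-1,\mu)$.\qed

\bigskip

Apply the proposition with $j=a+1,a+2,\dots$ in turn. The process stops by~\eqref{Eq:vanish}. The class $R_g(j,\mu)$ acquires the factor
$$
\prod_{i=a+1}^{j-1}(-i\,\psi_1)=(-1)^{j-a-1}\frac{(j-1)!}{a!}\,\psi_1^{j-a-1},
$$
and it vanishes for $j>g-|\mu|$ because its codimension is then negative. This proves Theorem~\ref{Thm:tails}.\qed

\subsection{Proof of Theorem~\ref{Thm:integral}}

We integrate the top power of $\psi_1$ over $R_g(j,\mu)$. This power is pulled back from the central curve, while every tail has positive dimension. So only the term of~\eqref{Eq:R} with $s=0$ contributes. It has $h=g$, $\mu^0=\mu$ and $p=j+|\mu|$.

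By~\cite[Section~3.2]{BSSZ}, the integral of the top power of $\psi_1$ over the class $\DR_g(b_1,\dots,b_l,\tilde c_1,\dots,\tilde c_p)$ is
$$
[z^{2g}]\;\frac{1}{S(z)}\prod_{i=2}^lS(b_iz)\prod_{i=1}^p\bigl(S(c_iz)-1\bigr).
$$
Hence the integral over $R_g(j,\mu)$ equals
$$
\frac1{(j+|\mu|)!}\;[z^{2g}]\;\frac{\prod_iS(\mu_iz)}{S(z)}\,\bigl(S(z)-1\bigr)^{j+|\mu|}.
$$
Substituting this into Theorem~\ref{Thm:tails} gives the result.\qed

\section{Proof of Theorem~\ref{Thm:range}}

Let $X=\CP^1$, and let $\Delta_m$ be the left-hand side of Conjecture~\ref{Conj} minus its right-hand side. By Lemma~\ref{Lem:closing} and Equation~\eqref{Eq:eachs} with $s=0$,
\begin{equation}\label{Eq:Delta}
\Delta_m=m!\,\psi_x^m\sum_{s\geq1}\Cl_s\bigl(Z(0,\,\cdot\,)|_{x=0}\bigr).
\end{equation}
In each term, $\psi_x$ is pulled back from the factor~$Z$. So each term is obtained by gluing some cycle of maps to one or more tails.

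\subsection{The cases where the conjecture holds}

By~\eqref{Eq:vanish}, a non-zero tail $T_g(\mu)$ has genus $g\geq2$ and dimension
$$
2g-2+|\mu|+\ell(\mu)\geq3|\mu|+\ell(\mu)\geq4.
$$
The dimension equals~4 only for $T_2(1)$. If $G\leq1$ or $\delta\leq3$ there is no room for a tail, and $\Delta_m=0$.

\subsection{The cases where it fails}

Let $G\geq2$. Equation~\eqref{Eq:Delta} gives $\Delta_{m+1}=(m+1)\psi_x\Delta_m$. So it suffices to prove the formula for the integral of $\kappa_4$ when $\delta=4$, that is, when $m=2G+2d-6$. The non-vanishing in homology for all smaller~$m$ then follows.

Since we are computing an integral, we may replace the condition $x=0$ in~\eqref{Eq:Delta} by $x=1$. After that, forgetting points over~$0$ does not change~$\psi_x$. By the dimension count above, only the term with the single tail $T_2(1)=[\oM_{2,1}]$ remains (Example~\ref{Ex:T2}). Its other factor is a zero-cycle of connected maps of genus $G-2$. This zero-cycle has degree $m!\,I/(d-1)!$, where
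$$
I=\int\psi_x^m\;Z_{G-2}(0,1^d)|_{x=1}.
$$
The class $\kappa_4$ is additive under gluing, and
$$
\int_{\oM_{2,1}}\kappa_4=\langle\tau_0\tau_5\rangle_2=\langle\tau_4\rangle_2=\frac1{1152}.
$$
Therefore
$$
\int\kappa_4\,\Delta_m=\frac{m!\;I}{1152\,(d-1)!}.
$$

To find~$I$, apply Lemma~\ref{Lem:closing} in genus $G-2$ and multiply by~$\psi_x^m$. The resulting class has dimension zero, so the terms with tails vanish. Thus $I/d!$ is the connected invariant $\langle\tau_m(\pt)\rangle_{G-2,d}$ of~$\CP^1$. These invariants are given in~\cite{OP} by
$$
\sum_{g\geq0}z^{2g}\,\langle\tau_{2g+2d-2}(\pt)\rangle_{g,d}=\frac{S(z)^{2d-1}}{(d!)^2}.
$$
We conclude that
$$
\int\kappa_4\,\Delta_m=\frac{m!\;d}{1152\,(d!)^2}\;[z^{2G-4}]\,S(z)^{2d-1}.
$$
Every even coefficient of $S(z)$ is positive, so this number is positive. The proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{AF} D.~Abramovich, B.~Fantechi, {\em Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 16} (2016).

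\bibitem{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, {\em Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. {\bf 130} (2008).

\bibitem{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine, {\em Integrals of $\psi$-classes over double ramification cycles}, arXiv:1211.5273. Section numbers refer to the version of November 2012.

\bibitem{FP} C.~Faber, R.~Pandharipande, {\em Relative maps and tautological classes}, J. Eur. Math. Soc. {\bf 7} (2005).

\bibitem{FWY} H.~Fan, L.~Wu, F.~You, {\em Higher genus relative Gromov--Witten theory and double ramification cycles}, J. Lond. Math. Soc. {\bf 103} (2021).

\bibitem{TZ} M.~Farajzadeh Tehrani, A.~Zinger, {\em Absolute vs.\ relative Gromov--Witten invariants}, J. Symplectic Geom. {\bf 14} (2016).

\bibitem{Gat} A.~Gathmann, {\em Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. {\bf 115} (2002).

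\bibitem{GV} T.~Graber, R.~Vakil, {\em Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. {\bf 130} (2005).

\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES {\bf 125} (2017).

\bibitem{KLZ} M.~Kazarian, S.~Lando, D.~Zvonkine, {\em Universal cohomological expressions for singularities in families of genus 0 stable maps}, arXiv:1512.03285.

\bibitem{Li1} J.~Li, {\em Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. {\bf 57} (2001).

\bibitem{Li2} J.~Li, {\em A degeneration formula of GW-invariants}, J. Differential Geom. {\bf 60} (2002).

\bibitem{MP} D.~Maulik, R.~Pandharipande, {\em A topological view of Gromov--Witten theory}, Topology {\bf 45} (2006).

\bibitem{OP} A.~Okounkov, R.~Pandharipande, {\em Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163} (2006).

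\bibitem{TY} H.-H.~Tseng, F.~You, {\em Higher genus relative and orbifold Gromov--Witten invariants}, Geom. Topol. {\bf 24} (2020).

\end{thebibliography}

\end{document}
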